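\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hull}{Hull}

\begin{document}

\title{Large Suslin forests from diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

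\begin{abstract}
We prove that $\diamondsuit$ implies the existence of a Suslin $(\omega_1,\omega_2)$-forest. Laver's unpublished construction also assumed Silver's principle, and Notaro's recent one assumed a morass. We show that Baumgartner's square can replace the morass in the construction of coherent Suslin forests, and that it cannot simply be dropped: $\diamondsuit$ together with the nonexistence of a coherent Suslin $(\omega_1,\omega_2)$-forest is equiconsistent with a Mahlo cardinal. Finally, in $\mathsf L$, a regular uncountable $\kappa$ carries an $\omega$-coherent Suslin $(\kappa,\kappa^+)$-forest if and only if it is not weakly compact. This settles two questions and a problem of Notaro.
\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 03E35, 03E45, 06E10}
\keywords{Suslin forest, Suslin algebra, diamond, square, morass, subcomplete forcing}
\maketitle

\section{Introduction}

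Forests are two-cardinal analogues of trees. They go back to Jech \cite{Jec73}, who called them messes. All our forests are binary.

\begin{definition}\label{def:forest}
Let $\kappa<\lambda$ be cardinals, with $\kappa$ regular and uncountable. A \emph{$(\kappa,\lambda)$-forest} is a set $F$ of $2$-valued functions whose domains are exactly the members of $[\lambda]^{<\kappa}$, such that $F_x=\{f\rest x: f\in F_y\}$ whenever $x\subseteq y\in[\lambda]^{<\kappa}$. Here $F_x$ is the set of members of $F$ with domain $x$. The forest is \emph{Suslin} if:
\begin{enumerate}
\item every $F_x$ has size ${<}\kappa$,
\item no function $A\to2$ with $A\in[\lambda]^\kappa$ has all its restrictions of size ${<}\kappa$ in $F$,
\item $(F,\supseteq)$ is $\kappa$-cc.
\end{enumerate}
\end{definition}

A forest is \emph{$\mu$-coherent} if any two of its members disagree at fewer than $\mu$ points. It is \emph{closed under ${<}\mu$-modifications} if changing fewer than $\mu$ values of a member always gives a member. A $\mu$-coherent $(\mu^+,\lambda)$-forest is simply called \emph{coherent}.

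The Boolean completion of a Suslin $(\kappa,\lambda)$-forest is a $\kappa$-Suslin algebra of size at least $\lambda$, so $\lambda\le2^\kappa$ by a theorem of Solovay \cite[Theorem 30.20]{Jec03}. Jech obtained Suslin $(\omega_1,\omega_2)$-forests by forcing and asked whether they exist in $\mathsf L$. Laver is reported to have built one from $\diamondsuit$ and Silver's principle $W$, but his argument seems to be lost; see \cite{Esk15}. Eskew \cite{Esk15} constructed coherent Suslin forests from a strengthening $W^*$ of $W$, and Notaro \cite{Not26} recently derived $W^*$ from a morass, and in fact from a quagmire. Together their results give the following.

\begin{theorem*}[Eskew, Notaro]
Assume $\kappa^{<\kappa}=\kappa$ and $\diamondsuit(E^{\kappa^+}_\kappa)$. If there is a $(\kappa^+,1)$-morass, then there is a coherent Suslin $(\kappa^+,\kappa^{++})$-forest closed under ${<}\kappa$-modifications.
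\end{theorem*}

Both $W$ and $W^*$ assert the existence of a Kurepa tree with additional structure. We bypass these principles. Our main result is that, in the case considered by Jech, diamond is enough.

\begin{maintheorem}\label{thm:A}
If $\diamondsuit$ holds, then there is a Suslin $(\omega_1,\omega_2)$-forest.
\end{maintheorem}

In particular, this proves Laver's theorem, as requested in \cite[Problem 3]{Not26}, and shows that $W$ is not needed for it. The forest of Theorem~\ref{thm:A} is not claimed to be coherent. To get coherence, at any successor of a regular cardinal, we use Baumgartner's square $\square^B_{\kappa^+}$. This principle follows from $\square_{\kappa^+}$, and also from a $(\kappa^+,1)$-morass \cite{Vel82}.

\begin{maintheorem}\label{thm:B}
Assume $\kappa^{<\kappa}=\kappa$, $\diamondsuit(E^{\kappa^+}_\kappa)$ and $\square^B_{\kappa^+}$. Then there is a coherent Suslin $(\kappa^+,\kappa^{++})$-forest closed under ${<}\kappa$-modifications.
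\end{maintheorem}

These hypotheses are strictly weaker than those of Eskew and Notaro. If the least inaccessible of $\mathsf L$ is L\'evy collapsed to $\omega_2$, then $\diamondsuit$ and $\square_{\omega_1}$ hold, but there is no Kurepa tree, so $W$ and $W^*$ fail at $\omega_1$.

The next theorem shows that coherence cannot be added to Theorem~\ref{thm:A} and that the square cannot be removed from Theorem~\ref{thm:B}, unless Mahlo cardinals are inconsistent.

\begin{maintheorem}\label{thm:C}
The following are equiconsistent over $\mathsf{ZFC}$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item there is a Mahlo cardinal,
\item $\diamondsuit$ holds and there is no coherent Suslin $(\omega_1,\omega_2)$-forest.
\end{enumerate}
\end{maintheorem}

In $\mathsf L$, the theorem of Eskew and Notaro covers the successors of regular cardinals. We treat all regular cardinals, with coherence modulo finite sets. This answers Questions 1 and 2 of \cite{Not26}.

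\begin{maintheorem}\label{thm:D}
Assume $\mathsf{V=L}$. For every regular uncountable $\kappa$, the following are equivalent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\kappa$ is not weakly compact,
\item there is a Suslin $(\kappa,\kappa^+)$-forest,
\item there is an $\omega$-coherent Suslin $(\kappa,\kappa^+)$-forest closed under finite modifications.
\end{enumerate}
\end{maintheorem}

Suslin algebras of size $\aleph_2$ were constructed by Jensen from $\diamondsuit+\square_{\omega_1}$ (see \cite{DJ74}) and by Scharfenberger-Fabian from $\diamondsuit^+$ \cite{SF11}. Under $\mathsf{CH}$, the completion of a Suslin $(\omega_1,\omega_2)$-forest has size exactly $\aleph_2$. So Theorem~\ref{thm:A} gives:

\begin{maincorollary}
If $\diamondsuit$ holds, then there is a Suslin algebra of size $\aleph_2$.
\end{maincorollary}

Section~\ref{sec:prel} collects notation and two standard lemmas. Section~\ref{sec:square} proves Theorem~\ref{thm:B}, whose recursion is a simple model for the proof of Theorem~\ref{thm:A} in Section~\ref{sec:main}. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:mahlo} and~\ref{sec:L}. Section~\ref{sec:questions} lists what remains open.

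\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We follow \cite{Jec03}. For a club $C$ in $\alpha$, $\acc(C)$ is the set of its limit points below $\alpha$. For a set of ordinals $c$, $\pi_c:c\to\otp(c)$ is the order isomorphism. For a $2$-valued function $f$ and a set $\sigma$, $f+\sigma$ is obtained from $f$ by changing the values on $\sigma\cap\dom(f)$. For a forest $F$, we let $F\rest X=\{f\in F:\dom(f)\subseteq X\}$. The letter $\chi$ denotes a sufficiently large regular cardinal.

\subsection{Coherent families}
Let $\mu$ be regular. We write $f=^*g$ if $f$ and $g$ disagree at fewer than $\mu$ points of their common domain. In Section~\ref{sec:square} we take $\mu=\kappa$, and in the later sections $\mu=\omega$. A family $\langle f_x:x\in[\lambda^+]^{<\lambda}\rangle$ of pairwise $=^*$ functions $f_x:x\to2$ \emph{generates} the forest of all $f$ with $f=^*f_{\dom(f)}$. This forest is $\mu$-coherent and closed under ${<}\mu$-modifications. Part (1) of the next lemma, and the recursions built on it, come from \cite{Kos93,Esk15}.

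\begin{lemma}\label{lem:basic}
Let $\mu<\lambda$ be regular, and let $F$ be a $(\lambda,\lambda^+)$-forest generated as above.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Given at most $\mu$ pairwise $=^*$ functions and a set $x$, some $f:x\to2$ is $=^*$ to all of them.
\item Two members of $F$ are compatible if and only if they agree on their common domain. If every member of some $F_x$ extends a member of $D\subseteq F$, then $D$ is predense.
\item Suppose that every $F_x$ has size ${<}\lambda$ and that, for every $\zeta<\lambda^+$, every dense open subset of $F\rest\zeta$ has a predense subset of size ${<}\lambda$. Then $F$ is Suslin.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), list the functions in type at most $\mu$, and at each point use the first one defined there, if any. Part (2) is immediate. In (3), each $F\rest\zeta$ is $\lambda$-cc, hence so is $F$. If $h:\{\xi_i:i<\lambda\}\to2$ violated Definition~\ref{def:forest}(2), the functions $(h\rest\{\xi_j:j\le i\})+\{\xi_i\}$ would form an antichain of size $\lambda$.
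\end{proof}

\subsection{Filtrations and guessing}
Let $\lambda$ be regular and uncountable. A \emph{filtration} is a family $\langle x^\alpha_\delta:\alpha<\lambda^+,\delta<\lambda\rangle$ such that each $\langle x^\alpha_\delta:\delta<\lambda\rangle$ is a continuous $\subseteq$-increasing sequence of sets of size ${<}\lambda$ with union $\alpha$. If $N\prec H(\chi)$ contains the filtration and $N\cap\lambda=\delta<\lambda$, then $N\cap\alpha=x^\alpha_\delta$ for all $\alpha\in N\cap\lambda^+$.

We use diamond in the following form (cf.\ \cite[Section 4]{Not26}).

\begin{lemma}\label{lem:diamond}
Assume $\kappa^{<\kappa}=\kappa$, $\lambda=\kappa^+$ and $\diamondsuit(E^\lambda_\kappa)$. There is a sequence $\langle\Omega_\delta:\delta\in E^\lambda_\kappa\rangle$ with the following property. For all $A\in H(\lambda^+)$ and $p\in H(\chi)$ there is $N\prec H(\chi)$ of size $\kappa$ such that $A,p\in N$, ${}^{<\kappa}N\subseteq N$, $\delta=N\cap\lambda\in E^\lambda_\kappa$, and the transitive collapse of $N$ sends $A$ to $\Omega_\delta$.
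\end{lemma}
\begin{proof}
Let $\Omega_\delta$ be the set coded by the $\delta$-th term of a diamond sequence, if that term codes a set. Given $A$, let $X\subseteq\lambda$ code the membership relation on the transitive closure of $\{A\}$. Take a continuous chain $\langle N_i:i<\lambda\rangle$ of elementary submodels of size $\kappa$ containing $A,X,p$, with ${}^{<\kappa}N_i\subseteq N_{i+1}$. If $\delta\in E^\lambda_\kappa$, $N_\delta\cap\lambda=\delta$, and $X\cap\delta$ is guessed, then $N_\delta$ works.
\end{proof}

\section{Squares and coherent forests}\label{sec:square}

The principle $\square^B_\lambda$ asserts that there is a sequence $\langle C_\alpha:\alpha\in\Gamma\rangle$, where $\Gamma\supseteq E^{\lambda^+}_\lambda$ is a set of limit ordinals below $\lambda^+$, such that $C_\alpha$ is club in $\alpha$, $\otp(C_\alpha)\le\lambda$, and every $\bar\alpha\in\acc(C_\alpha)$ belongs to $\Gamma$ and satisfies $C_{\bar\alpha}=C_\alpha\cap\bar\alpha$. Using square and diamond to build a structure of size $\lambda^+$ from small pieces is an established method; see \cite{DJ74,LR19}.

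\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\lambda=\kappa^+$, and note that $2^\kappa=\lambda$. Fix a $\square^B_\lambda$-sequence. For limit $\alpha\notin\Gamma$, let $C_\alpha$ be any club of order type $\cf(\alpha)$. Define a filtration by $x^0_\delta=\emptyset$, $x^{\alpha+1}_\delta=x^\alpha_\delta\cup\{\alpha\}$, and, for limit $\alpha$,
\[
x^\alpha_\delta=\bigcup\{x^\gamma_\delta:\gamma\in C_\alpha\text{ and }\otp(C_\alpha\cap\gamma)<\delta\}.
\]
If $\cf(\gamma)=\lambda$, $\delta$ is a limit ordinal and $\alpha$ is the $\delta$-th element of $C_\gamma$, then
\begin{equation}\label{eq:square}
x^\alpha_\nu=x^\gamma_\nu\quad\text{for all }\nu\le\delta.
\end{equation}

Suppose that $\Omega_\delta$ is a pair $(\eta,\bar D)$, where $\eta$ is an ordinal and $\bar D$ is a set of partial functions from $\eta$ to $2$. If possible, choose $g_\delta:\eta\to2$ which is $=^*$ to all members of $\bar D$ and all of whose ${<}\kappa$-modifications extend members of $\bar D$.

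By recursion on $\alpha<\lambda^+$ we define pairwise $=^*$ functions $f_x$, for $x\in[\alpha]^{\le\kappa}$. At successor stages, give the new coordinate the value $0$. If $\cf(\alpha)=\lambda$, there is nothing to do. If $\alpha$ is a limit of cofinality ${<}\kappa$, split $\alpha$ into fewer than $\kappa$ bounded intervals $I$, and for cofinal $x$ let $f_x$ be the union of the $f_{x\cap I}$.

If $\cf(\alpha)=\kappa$, choose functions $u_\nu:x^\alpha_\nu\to2$ by recursion on $\nu<\lambda$. We require that $u_\nu=^*u_{\nu'}$ for $\nu'<\nu$, and that $u_\nu=^*f_y$ for all $y$ bounded in $\alpha$. The second requirement amounts to $\kappa$ conditions, so Lemma~\ref{lem:basic}(1) applies. Whenever $g_\nu\circ\pi_{x^\alpha_\nu}$ is defined on all of $x^\alpha_\nu$ and meets the requirements, we take it as $u_\nu$. For $x$ cofinal in $\alpha$, let $f_x=u_\nu\rest x$, where $\nu$ is least with $x\subseteq x^\alpha_\nu$.

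Let $F$ be the generated forest. Its levels have size at most $\kappa^{<\kappa}=\kappa$. Let $\zeta<\lambda^+$ and let $D$ be dense open in $F\rest\zeta$. Apply Lemma~\ref{lem:diamond} to $(\zeta,D)$, with $N$ containing all the objects above, and let $\delta=N\cap\lambda$.

We first check that $g_\delta$ is defined. List in type $\kappa$ the pairs $(x_i,\sigma_i)\in N$ with $\sigma_i\subseteq x_i\in[\zeta]^{\le\kappa}$ and $|\sigma_i|<\kappa$. Choose an increasing sequence of $p_i\in(F\rest\zeta)\cap N$ such that $x_i\subseteq\dom(p_{i+1})$ and $p_{i+1}+\sigma_i\in D$. At limit steps take unions; both $F$ and $N$ are closed under increasing unions of length ${<}\kappa$. The collapse of $\bigcup_ip_i$ is a candidate for $g_\delta$.

Now let $g=g_\delta\circ\pi_{N\cap\zeta}$. Then $g=^*f_x$ for all $x\in N\cap[\zeta]^{\le\kappa}$, and all ${<}\kappa$-modifications of $g$ extend members of $D\cap N$. We show by induction on $\gamma\in N\cap(\zeta+1)$ that $f_{N\cap\gamma}=^*g$. This is clear unless $\cf(\gamma)\ge\kappa$. Let $\alpha=\gamma$ if $\cf(\gamma)=\kappa$, and let $\alpha$ be the $\delta$-th element of $C_\gamma$ if $\cf(\gamma)=\lambda$. In both cases $\cf(\alpha)=\kappa$, equation \eqref{eq:square} holds, and $x^\alpha_\delta=N\cap\gamma$ is cofinal in $\alpha$. The function $g\rest(N\cap\gamma)$ meets the requirements for $u_\delta$ at stage $\alpha$. The first holds because $x^\alpha_\nu=x^\gamma_\nu\in N$ for $\nu<\delta$, and the second by the induction hypothesis. So this function was chosen, and $f_{N\cap\gamma}=^*g$.

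Taking $\gamma=\zeta$, we see that every member of $F_{N\cap\zeta}$ extends a member of $D\cap N$. By Lemma~\ref{lem:basic}, $F$ is Suslin.
\end{proof}

\section{Main result}\label{sec:main}

Assume $\diamondsuit$. Fix a Suslin tree $T\subseteq{}^{<\omega_1}2$, closed under initial segments, in which every level $T_\delta$ is an $=^*$-class. The existence of such a tree is well known; it also follows by running the previous proof up to $\omega_1$, with $C_\alpha=\alpha$. Forcing with $T$ is ccc and adds no countable sequences of ordinals.

\begin{theorem}\label{thm:name}
$T$ forces that there is a coherent Suslin $(\omega_1,\omega_2)$-forest closed under finite modifications.
\end{theorem}

Let $\dot F$ name such a forest. We say that $s\in T$ \emph{decides} a countable set $x\subseteq\omega_2$ if it decides $\dot F_x$, and then we denote the value by $F^s_x$. Each $x$ is decided by all nodes of some level, and a node that decides $x$ decides all subsets of $x$.

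\begin{proof}[Proof of Theorem~\ref{thm:A} from Theorem~\ref{thm:name}]
Use the disjoint union $\omega_1\sqcup\omega_2$ as the set of coordinates. Let $F^*$ consist of all restrictions of the functions $s\sqcup f$, where $s\in T$ and $s\Vdash f\in\dot F$. This is a forest. For countable $x$, choose $h$ above $x\cap\omega_1$ such that all nodes of $T_h$ decide $x\cap\omega_2$. A member of $F^*_x$ is determined by a node $s\in T_h$ and a member of $F^s_{x\cap\omega_2}$, so $F^*_x$ is countable. Since $T*\dot F$ is ccc, so is $F^*$. Finally, $F^*\rest\omega_1$ and $F^*\rest\omega_2$ are closed under finite modifications, so clause (2) of Definition~\ref{def:forest} follows as in Lemma~\ref{lem:basic}(3).
\end{proof}

In Section~\ref{sec:square}, the square allowed us to seal the antichains of a stage of uncountable cofinality in advance. Here we use pairs of nodes of $T$ instead. We arrange that, if two nodes differ only at $\delta$ and lie above a prescribed node of height $\delta$, then they cannot both fail to seal the dense set guessed at $\delta$.

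\begin{proof}[Proof of Theorem~\ref{thm:name}]
Fix a filtration $\langle x^\alpha_\delta:\alpha<\omega_2,\delta<\omega_1\rangle$ and the sequence $\langle\Omega_\delta\rangle$ of Lemma~\ref{lem:diamond}. Let $\Lambda$ be the club of countable $\delta$ with $\omega^\delta=\delta$. For $\delta\in\Lambda$, fix an increasing sequence $\langle\delta_n:n<\omega\rangle$ of limit ordinals cofinal in $\delta$.

Suppose that $\delta\in\Lambda$ and $\Omega_\delta=(r,A,\varepsilon)$, where $r\in T$ has height ${<}\delta$, $A$ is a set of pairs $(s,a)$ with $s\in T$ and $a$ a partial function from $\omega_1$ to $2$, and $\varepsilon:\delta\to\omega_1$ is strictly increasing and continuous. Choose $r_\delta\in T_\delta$ extending $r$, and put
\[
\varepsilon_\delta=\varepsilon,\qquad H_\delta=\{a:(s,a)\in A\text{ for some }s\subseteq r_\delta\}.
\]
For the other $\delta\in\Lambda$, let $r_\delta\in T_\delta$ be arbitrary, $\varepsilon_\delta$ the identity, and $H_\delta=\emptyset$.

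A \emph{$\delta$-edge} is a pair $(s,s+\{\delta\})$, where $\delta\in\Lambda$ and $s\in T$ properly extends $r_\delta$. The reverse of a $\delta$-edge is a $\delta$-edge, and every $\delta$-edge extends to $\delta$-edges on all higher levels.

\begin{claim}\label{cl:acyclic}
The graph on $T$ formed by all $\delta$-edges, for $\delta\in\Lambda$, has no cycles.
\end{claim}
\begin{proof}
Suppose there is a cycle, and let $\delta$ be largest such that it contains a $\delta$-edge. By parity it contains at least two. Consider the path between two successive ones. Its endpoints both extend $r_\delta$, and it changes only coordinates below $\delta$. So its endpoints are equal and it has length $0$. But two adjacent $\delta$-edges return to the starting node, which is impossible in a cycle.
\end{proof}

Call $c\subseteq\omega_2$ a \emph{$\delta$-chain} if $c\cap\xi=x^\xi_\delta$ for all $\xi\in c$. Let $R_\delta$ be the union of all $\delta$-chains. Ordered by $\xi\le_\delta\eta\iff\xi\in x^\eta_\delta\cup\{\eta\}$, it is a tree, and the $\delta$-chains are its downward closed linearly ordered subsets. When $\delta$ is clear from the context, $P\dn$ denotes the downward closure of $P\cap R_\delta$ in this tree, and $\cone(t)=\{\eta\in R_\delta:t\le_\delta\eta\}$. Since the sequences of the filtration are increasing, every $\nu$-chain $X$ satisfies:
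\begin{equation}\label{eq:chain}
\text{if }\delta\le\nu\text{, then }X\dn\subseteq X;\qquad
\text{if }\nu\le\delta\text{, then }X\cap R_\delta\text{ is linearly ordered by }\le_\delta.
\end{equation}

Let $\delta\in\Lambda$ and let $c\subseteq\omega_2$ be countable. A function $f$ \emph{passes} $c$ (at $\delta$) if $f\supseteq a\circ\pi_c$ for some $a\in H_\delta$ with $\dom(a)\subseteq\otp(c)$. Otherwise $f$ \emph{fails} $c$. A function that passes an initial segment of $c$ passes $c$. For $i<\delta$, let $c(i)$ be the initial segment of $c$ of order type $\varepsilon_\delta(i)$, if there is one. We call $c$ a \emph{$\delta$-test} if, for some $n$:
\begin{enumerate}[label=(T\arabic*)]
\item $c$ is a $\delta$-chain of order type $\varepsilon_\delta(\delta_n)$, and $c=x^{\sup c}_\delta$,
\item for every $i<\delta_n$, $r_\delta$ forces that every member of $\dot F_{c(i)}$ has an extension in $\dot F_{c(i+1)}$ that passes $c(i+1)$.
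\end{enumerate}
A test has no largest element, and (T2) refers only to $\dot F$ on bounded subsets of $\sup c$. A $\delta$-test is determined by its supremum, so a countable set contains only countably many.

For finite $w$, a pair $(f,f')$ \emph{$w$-handles} $c$ if, for all $\sigma,\sigma'\subseteq w$, at least one of $f+\sigma$ and $f'+\sigma'$ passes $c$. A countable set $X$ is \emph{sound} if the following hold for every $\delta$-edge $(s,s')$ whose nodes decide $X$, and all $f\in F^s_X$ and $f'\in F^{s'}_X$:
\begin{enumerate}[label=(S\arabic*)]
\item only finitely many $\delta$-tests $c\subseteq X$ are failed by both $f$ and $f'$,
\item for every $t\in R_\delta$ and finite $w$, there is $f''\in F^{s'}_X$, equal to $f'$ outside $\cone(t)$, such that $(f,f'')$ $w$-handles every $\delta$-test $c$ with $t\in c\subseteq X$.
\end{enumerate}
By extending edges and functions, we see that subsets of sound sets are sound.

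\begin{claim}\label{cl:extend}
Let $Y$ be sound, let $(s,s')$ be a $\delta$-edge whose nodes decide $Y$, and let $f\in F^s_Y$ and $f'\in F^{s'}_Y$. For every set $P$ and finite $w$, there is $f''\in F^{s'}_Y$, equal to $f'$ on $P\cap Y$, such that $(f,f'')$ $w$-handles every $\delta$-test $c\subseteq Y$ with $c\not\subseteq P\dn$.
\end{claim}
\begin{proof}
By (S1), applied to the pairs $(f+\sigma,f'+\sigma')$, only finitely many of these tests are not $w$-handled by $(f,f')$. From each of them choose a point outside $P\dn$, and let $t_1,\dots,t_k$ be the $\le_\delta$-minimal chosen points. Their cones are disjoint from each other and from $P$. Apply (S2) at $t_1,\dots,t_k$ in turn. A test is downward closed, so it meets $\cone(t_l)$ only if it contains $t_l$. Hence a test containing some $t_l$ is handled at that step and is unaffected by the others, and the remaining tests are unaffected altogether.
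\end{proof}

\subsection*{The recursion}
We define $\dot F\rest\alpha$ by recursion on $\alpha<\omega_2$. To define $\dot F_x$, we choose a level of $T$ and assign to each of its nodes an $=^*$-class of functions $x\to2$, in such a way that coherence is forced. We maintain that all countable subsets of $\alpha$ are sound.

At stage $\alpha+1$, both values are allowed at the coordinate $\alpha$. No new tests appear, so soundness persists. At stages of cofinality $\omega_1$ there is nothing to do.

Suppose $\cf(\alpha)=\omega$. Let $C$ be the club of $\nu<\omega_1$ for which $X_\nu:=x^\alpha_\nu$ is a $\nu$-chain cofinal in $\alpha$. We define $\dot F_{X_\nu}$ by recursion on $\nu\in C$. Every countable subset of $\alpha$ lies in some $X_\nu$, so this determines $\dot F\rest\alpha$.

For $\delta\in\Lambda$, let
\[
b_\delta=\Big(\bigcup\{X_\nu:\nu\in C,\ \nu\le\delta\}\Big)\dn .
\]
By \eqref{eq:chain}, $b_\delta$ is a $\delta$-chain. The $\delta$-tests contained in it are initial segments of it, at most one for each $n$. Call $\delta$ \emph{critical} if there are infinitely many of them and their union is cofinal in $\alpha$. In that case $b_\delta=\bigcup_{i<\delta}b_\delta(i)$, each $b_\delta(i)$ is bounded in $\alpha$, and the statement in (T2) holds for $b_\delta$ and all $i<\delta$. Besides soundness, we maintain the following for $X=X_\nu$:
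\begin{enumerate}
\item[(P)] Let $\delta$ be critical and $b=b_\delta$. Then $r_\delta$ forces that, for all $f\in\dot F_X$, $i<\delta$ and $g\in\dot F_{b(i)}$, there are $j\in(i,\delta)$ and an extension $g'\in\dot F_{b(j)}$ of $g$ that passes $b(j)$ and agrees with $f$ on $X\cap(b(j)\setminus b(i))$.
\end{enumerate}

\begin{claim}\label{cl:small}
If $\otp(X)<\delta$ and $\dot F_X$ is forced to cohere with the part of $\dot F$ on bounded subsets of $\alpha$, then $X$ satisfies {\upshape(P)} for $\delta$.
\end{claim}
\begin{proof}
Since $\otp(\delta\setminus i)=\delta$, there is $j\in[i,\delta)$ such that $X$ misses $b(j+1)\setminus b(j)$. Extend $g$ to $b(j)$ in agreement with $f$, and then to $b(j+1)$ using (T2).
\end{proof}

Fix $\nu\in C$ and let $X=X_\nu$. The \emph{old} sets are $\emptyset$, the sets $X\cap\gamma$ for $\gamma<\alpha$, and the sets $X_{\nu'}$ for $\nu'\in C\cap\nu$. They are all sound. Choose $h>\max(\nu,\otp(X))$ such that all nodes of $T_h$ decide every old set, as well as $b_\delta(j)$ for every critical $\delta\le\otp(X)$ and $j<\delta$.

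For $s\in T_h$, let $Q_s$ consist of the functions $p$ whose domain is a finite union of old sets $Y$ with $p\rest Y\in F^s_Y$. Let $\dot Q$ be the name that each $s\in T_h$ forces to be $Q_s$. We will also ensure:
\begin{enumerate}
\item[(G)] If $\nu\in\Lambda$, then $r_\nu$ forces the following: if the members of $\dot Q$ that pass $X$ at $\nu$ are dense in $\dot Q$, then every member of $\dot F_X$ passes $X$ at $\nu$.
\end{enumerate}

\begin{claim}\label{cl:dense}
Let $\delta\le\otp(X)$ be critical, $b=b_\delta$, $r_\delta\subseteq s\in T_h$, $i<\delta$ and $g\in F^s_{b(i)}$. Densely many $p\in Q_s$ have the following property: there are $j\in(i,\delta)$ with $X\cap b(j)\subseteq\dom(p)$ and an extension $g'\in F^s_{b(j)}$ of $g$ that passes $b(j)$ and agrees with $p$ on $X\cap(b(j)\setminus b(i))$.
\end{claim}
\begin{proof}
Let $p\in Q_s$ have domain $Z\cup(X\cap\gamma)$, where $Z$ is empty or some $X_{\nu'}$. Choose $i'\ge i$ with $b\cap\gamma\subseteq b(i')$. Extend $g$ to $g_1\in F^s_{b(i')}$ agreeing with $p$ on $\dom(p)\cap(b(i')\setminus b(i))$. The set $Z$ satisfies (P), by induction or by Claim~\ref{cl:small}. Apply it to $p\rest Z$ and $g_1$ to get $j$ and $g'$. Then $g'$ agrees with $p$ on $\dom(p)\cap(b(j)\setminus b(i))$. Since $b(j)$ is bounded in $\alpha$, the function $p\cup g'\rest(X\cap(b(j)\setminus b(i)))$ extends to a member of $Q_s$ as required.
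\end{proof}

We now construct functions $f^s:X\to2$ for $s\in T_h$, and let $F^s_X$ be the $=^*$-class of $f^s$. Choose old sets $Y_m$, for $m<\omega$, such that every old set is contained in one of them. Put $P_m=\bigcup_{j<m}Y_j$.

At the start of step $m$ we have a finite set $V_m\subseteq T_h$, a finite set $w_m\subseteq X$, and functions $p^s_m\in Q_s$ with domain $P_m$, for $s\in V_m$. In step $m$ we extend these functions to $P_{m+1}$ so that:
\begin{enumerate}
\item[$(*)$] for every $\delta<\nu$ and every $\delta$-edge $(s,s')$ within $V_m$, the pair $(p^s_{m+1},p^{s'}_{m+1})$ $w_m$-handles every $\delta$-test $c\subseteq Y_m$ with $c\not\subseteq P_m\dn$.
\end{enumerate}
This is possible, \emph{even if the extension is prescribed at one node}. Indeed, the graph on $V_m$ is acyclic by Claim~\ref{cl:acyclic}. Choose a root in each component, with the given node among the roots, and make the extensions at the roots first. Then move outwards along the edges, applying Claim~\ref{cl:extend} with $Y=Y_m$ and $P=P_m$.

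Between steps we may add finitely many nodes to $V_m$, with arbitrary functions $p^s_m$, and finitely many points to $w_m$. We arrange that these sets increase to $T_h$ and $X$. In the end, $f^s=\bigcup_mp^s_m$.

\begin{claim}\label{cl:cover}
Let $\delta<\nu$, and let $(s,s')$ be a $\delta$-edge within $V_m$. Then $(f^s,f^{s'})$ $w_m$-handles every $\delta$-test $c\subseteq X$ that is contained neither in $b_\delta$ nor in any $Y_j$ with $j<m$.
\end{claim}
\begin{proof}
Either $\sup c<\alpha$, or $c=x^\alpha_\delta$ and $\delta\in C\cap\nu$. In both cases $c$ lies in an old set. Let $k\ge m$ be least with $c\subseteq Y_k$. By $(*)$, it suffices to show that $c\not\subseteq P_k\dn$. Otherwise $c\subseteq Y_j\dn$ for some $j<k$, since $c$ is a chain. If $Y_j=X\cap\gamma$, then $c\subseteq\gamma$, so $c\subseteq Y_j$. If $Y_j=X_{\nu'}$ with $\nu'\ge\delta$, then $c\subseteq Y_j$ by \eqref{eq:chain}. If $Y_j=X_{\nu'}$ with $\nu'<\delta$, then $c\subseteq b_\delta$. Each case is a contradiction.
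\end{proof}

During the construction we carry out, one after another, countably many tasks of the following two kinds. Each takes finitely many steps.

\smallskip
\emph{First kind.} We are given $s\in T_h$, a finite $\sigma\subseteq X$, and a dense set $D\subseteq Q_s$. Here $D$ is one of the sets of Claim~\ref{cl:dense}, or the set in (G) if that is dense. Wait until $s\in V_m$ and $\sigma\subseteq P_m$. Choose $q\in D$ extending $p^s_m+\sigma$, and prescribe the next extensions at $s$ to agree with $q+\sigma$ until $\dom(q)$ is covered. Then $f^s+\sigma$ extends $q$. Together with Claim~\ref{cl:small}, these tasks give (P) and (G).

\smallskip
\emph{Second kind.} We are given $\delta<\nu$, a $\delta$-edge $(s,s')$ in $T_h$, a point $t\in X\cap R_\delta$, and finite sets $\sigma,\sigma',w\subseteq X$. We secure (S2) for $f=f^s+\sigma$ and $f'=f^{s'}+\sigma'$. Let $c^*$ be the shortest $\delta$-test with $t\in c^*\subseteq X\cap b_\delta$, if there is one. As in Claim~\ref{cl:cover}, it lies in an old set. Wait until $s,s'\in V_m$, $\sigma\cup\sigma'\subseteq P_m$, and $c^*\subseteq Y_j$ for some $j<m$.

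Write $P_m=Z\cup Z'$, where $Z$ is empty or some $X_{\nu'}$, $Z'=X\cap\gamma$, and each $Y_j$ with $j<m$ is contained in $Z$ or $Z'$. Let $p=p^s_m+\sigma$ and $p'=p^{s'}_m+\sigma'$. Modify $p'$ twice by Claim~\ref{cl:extend}: first with $Y=Z'$ and $P=X\setminus\cone(t)$, and then with $Y=Z$ and $P=(X\setminus\cone(t))\cup Z'$. The result is $p'+\tau$ for a finite $\tau\subseteq\cone(t)$.

The pair $(p,p'+\tau)$ $w$-handles every $\delta$-test containing $t$ that lies in $Z$ or $Z'$. For tests in $Z'$, this is because $t\notin(X\setminus\cone(t))\dn$ and the second modification does not change $Z'$. A test $c\subseteq Z$ containing $t$ is covered by the second modification unless $c\subseteq(Z')\dn$, and then $c\subseteq Z'$.

Now add $\sigma\cup\sigma'\cup\tau\cup w$ to $w_m$. We do not change $p^s_m$ or $p^{s'}_m$. Then $f''=f'+\tau$ witnesses (S2). To see this, let $c$ be a $\delta$-test with $t\in c\subseteq X$. If $c\subseteq Y_j$ for some $j<m$, we have just handled it. If $c\subseteq b_\delta$, it has the handled test $c^*$ as an initial segment. In the remaining case Claim~\ref{cl:cover} applies.

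\smallskip
This completes the definition of $\dot F_X$.

\begin{claim}\label{cl:sound}
$X$ is sound.
\end{claim}
\begin{proof}
Let $(s,s')$, $f$ and $f'$ be as in the definition. If $\delta<\nu$, we may assume that $s,s'\in T_h$. If $\delta\ge\nu$, note that all $\delta$-tests in $X$ are contained in $b_\delta$.

For (S1), first consider the tests not contained in $b_\delta$, so that $\delta<\nu$. Choose $m$ such that $s,s'\in V_m$ and $w_m$ contains all points where $f\ne f^s$ or $f'\ne f^{s'}$. By Claim~\ref{cl:cover}, any such test failed by both $f$ and $f'$ lies in one of the finitely many sound sets $Y_j$, $j<m$. So there are only finitely many.

Next consider the tests contained in $X\cap b_\delta$, and assume there are infinitely many. If their union is bounded in $\alpha$, use the soundness of an old set. Otherwise $\delta$ is critical and $b_\delta\subseteq X$. By (P), applied to $g=f\rest b_\delta(0)$, the function $f$ passes some $b_\delta(j)$. So it passes all but finitely many of these tests.

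For $\delta<\nu$, (S2) was secured by the tasks of the second kind. Suppose $\delta\ge\nu$. The tests in $X$ containing $t$ are nested, so it suffices to handle the shortest one, $c$. Let $n$ be as in (T1), and choose $i<\delta_n$ with $\{t\}\cup(w\cap c)\subseteq c(i)$. Let $\sigma_1,\dots,\sigma_k$ list the subsets of $w\cap c$. Starting from $g_0=f'\rest c(i)$, apply (T2) to $g_{l-1}+\sigma_l$ to get $g_l\in F^{s'}_{c(i+l)}$ extending $g_{l-1}$ such that $g_l+\sigma_l$ passes $c(i+l)$. This is possible because $\delta_n$ is a limit ordinal. Let $f''$ be $g_k$ on $c(i+k)$ and $f'$ elsewhere. It differs from $f'$ only on $c(i+k)\setminus c(i)\subseteq\cone(t)$.
\end{proof}

The recursion is now complete. By Lemma~\ref{lem:basic}(3), it remains to prove the following.

\begin{claim}\label{cl:ccc}
For every $\beta<\omega_2$, $T$ forces that $\dot F\rest\beta$ is ccc.
\end{claim}
\begin{proof}
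We argue by induction on $\beta$; successor steps are trivial. Let $\beta$ be a limit, let $\dot D$ name a dense open subset of $\dot F\rest\beta$, and let $r\in T$. We find an extension of $r$ forcing that $\dot D$ has a countable predense subset.

We first make an observation in a generic extension. Let $\gamma<\beta$, and let $q\in F$ have domain contained in $[\gamma,\beta)$. The set $\{a\rest\gamma:q\subseteq a\in D\}$ is dense in the ccc poset $F\rest\gamma$. Hence there is a countable set $D_{\gamma,q}\subseteq D$ of extensions of $q$ such that every member of $F\rest\gamma$ is compatible with a member of $D_{\gamma,q}$.

If $\cf(\beta)=\omega_1$, use the ccc of $T$ to choose a strictly increasing, continuous and cofinal $\varepsilon:\omega_1\to\beta$ such that $\dot D_{\varepsilon(i),\emptyset}\subseteq\dot F\rest\varepsilon(i+1)$ is forced for all $i$. If $\cf(\beta)=\omega$, let $\varepsilon$ be the identity on $\omega_1$. Let $A=\{(s,a):s\Vdash a\in\dot D\}$, which belongs to $H(\omega_2)$ by $\mathsf{CH}$. Apply Lemma~\ref{lem:diamond} to $(r,A,\varepsilon)$, with $N$ containing all the objects above.

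Let $\delta=N\cap\omega_1$ and $c=N\cap\beta$. Then $\delta\in\Lambda$, $r\subseteq r_\delta$, and $c=x^\beta_\delta$ is a $\delta$-chain. Let $G$ be generic with $r_\delta\in G$. Since $T$ is ccc, $N[G]\cap V=N$. So $D\cap N=\{a\circ\pi_c:a\in H_\delta\}$, and passing $c$ means extending a member of $D\cap N$. By Lemma~\ref{lem:basic}(2), it suffices to find an extension of $r_\delta$ forcing that all members of $\dot F_c$ pass $c$.

\emph{Case 1: $\cf(\beta)=\omega$.} In the notation of stage $\beta$, $\delta$ is a limit point of $C$ and $c=X_\delta$. We verify the hypothesis of (G) in $V[G]$. Let $p\in Q$. We may assume that its domain is $X_{\nu'}\cup(c\cap\gamma)$, with $\nu'\in C\cap\delta$ and $\gamma\in c$. The function $q=p\rest(X_{\nu'}\setminus\gamma)$ belongs to a countable set in $N[G]$, so $q\in N$ and $D_{\gamma,q}\subseteq N$. Choose $a\in D_{\gamma,q}$ compatible with $p\rest\gamma$. Then $a$ is compatible with $p$. Since $a\in N$, its domain lies in $X_{\nu''}$ for some $\nu''\in C\cap\delta$. So $p\cup a$ extends to a member of $Q$ that passes $c$. By (G), $r_\delta$ itself is as required.

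\emph{Case 2: $\cf(\beta)=\omega_1$.} For $i<\delta$ we have $c(i)=N\cap\varepsilon(i)$. In $V[G]$, every member of $F_{c(i)}$ is compatible with some $a\in D_{\varepsilon(i),\emptyset}\subseteq N$, and $\dom(a)\subseteq c(i+1)$. This gives (T2). Also, $\varepsilon(\delta_n)\in N$ has cofinality $\omega$, so it is the supremum of $c(\delta_n)=x^{\varepsilon(\delta_n)}_\delta$. Thus every $c(\delta_n)$ is a $\delta$-test.

Choose a $\delta$-edge $(s,s')$ whose nodes decide $c$. If some $f\in F^s_c$ and some $f'\in F^{s'}_c$ both failed $c$, they would both fail all the tests $c(\delta_n)$, contrary to (S1). So one of $s$ and $s'$ is as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:name}.
\end{proof}

\section{Coherence and Mahlo cardinals}\label{sec:mahlo}

We use Jensen's subcomplete forcing \cite{Jen14}; see also \cite{FM18}. Let $d(\mathbb P)$ be the least size of a dense subset of $\mathbb P$. The poset $\mathbb P$ is \emph{subcomplete} if the following holds for all sufficiently large $\theta$. Let $N=L^A_\tau\models\mathsf{ZFC}^-$, with $\theta<\tau$ and $H(\theta)\subseteq N$. Let $j:\bar N\to N$ be elementary, where $\bar N$ is countable, transitive and full. Suppose that $j(\bar\theta,\bar{\mathbb P},\bar a)=(\theta,\mathbb P,a)$ and that $\bar G$ is $\bar{\mathbb P}$-generic over $\bar N$. Then some condition forces that there is an elementary $j':\bar N\to N$ such that $j'(\bar\theta,\bar{\mathbb P},\bar a)=(\theta,\mathbb P,a)$, $j'[\bar G]\subseteq\dot G$, and
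\[
\Hull^N(d(\mathbb P)\cup\ran j')=\Hull^N(d(\mathbb P)\cup\ran j).
\]
We will not need the definition of fullness, since we never change $\bar N$.

\begin{fact}[Jensen \cite{Jen14}]\label{fact:jensen}
Countably closed forcing is subcomplete, and under $\mathsf{CH}$ so is Namba forcing. Subcomplete forcing adds no reals and preserves $\diamondsuit$. Two-step iterations of subcomplete forcings are subcomplete. So are revised countable support iterations of nontrivial subcomplete forcings, provided that each step collapses the density of the preceding initial segment to $\omega_1$.
\end{fact}

\begin{lemma}\label{lem:reduce}
Assume $\mathsf{CH}$. If there is a coherent Suslin $(\omega_1,\omega_2)$-forest $F$, then there is one that is closed under finite modifications.
\end{lemma}
\begin{proof}
Call $\xi<\omega_2$ \emph{free} if $g\cup\{(\xi,i)\}\in F$ for all $g\in F\rest\xi$ and $i<2$. There are unboundedly many free ordinals. Otherwise, by Fodor's lemma on $E^{\omega_2}_{\omega_1}$ and $\mathsf{CH}$, a single pair $(g,i)$ would witness non-freeness for $\aleph_2$ many $\xi$. The constant function $1-i$ on $\aleph_1$ of them would then violate Definition~\ref{def:forest}(2).

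Let $\xi$ be free. We claim that there is $\gamma_\xi\in(\xi,\omega_2)$ such that $f+\{\xi\}\in F$ whenever $f\in F$ and $\dom(f)$ misses the interval $(\xi,\gamma_\xi)$. If not, $\mathsf{CH}$ gives $g\in F\rest(\xi+1)$ and functions $a_i$, for $i<\omega_1$, with pairwise disjoint domains above $\xi$, such that $g\cup a_i\in F$ and $(g+\{\xi\})\cup a_i\notin F$. By the ccc, some condition forces that uncountably many $g\cup a_i$ are in the generic filter. A stronger condition forces that infinitely many are, with $i$ below a fixed countable ordinal. Extending its domain, we get $f\in F$ that extends $g$ and infinitely many $a_i$. By freeness, $g+\{\xi\}$ extends to some $f'\in F_{\dom(f)}$. By coherence, $f'$ extends some $a_i$, a contradiction.

Choose a set $Y$ of $\aleph_2$ free ordinals such that $\gamma_\xi\le\xi'$ for all $\xi<\xi'$ in $Y$. Then $F\rest Y$ is as required.
\end{proof}

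Write $0_p$ for the zero function on $p$. The following poset is the natural one for the P-ideal $\{p:0_p\in F\}$; compare Eskew's use of the P-ideal dichotomy in \cite{Esk15}.

\begin{lemma}\label{lem:kill}
Assume $\mathsf{CH}$, and let $F$ be a coherent Suslin $(\omega_1,\omega_2)$-forest closed under finite modifications. Some subcomplete forcing adds a set $Y\subseteq\omega_2^V$ of order type $\omega_1$ such that $0_p\in F$ for every proper initial segment $p$ of $Y$.
\end{lemma}
\begin{proof}
Let $\mathbb P=\{p\in[\omega_2]^{\le\omega}:0_p\in F\}$, ordered by end-extension, and let $Y$ be the union of the generic filter. The family $\mathbb P$ contains the finite sets and is closed under subsets and finite unions. We use the following observation twice.
\begin{enumerate}
\item[$(\dagger)$] Let $M\prec H(\chi)$ be countable with $F\in M$, and let $f\in F_{M\cap\omega_2}$. Suppose that $\mathcal Z\in M$ is a subset of $\mathbb P$ that has a member contained in $[\gamma,\omega_2)$ for every $\gamma<\omega_2$. Then $f$ vanishes on some member of $\mathcal Z\cap M$.
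\end{enumerate}
Indeed, $\{0_p:p\in\mathcal Z\}$ is predense in $F$, so it has a countable predense subset in $M$.

By induction on $\eta<\omega_1$, there are conditions of order type at least $\eta$ above any given $\gamma<\omega_2$. At a limit $\eta=\sup_n\eta_n$, take $M$ containing $\eta$ and $\gamma$, and use $(\dagger)$ to find conditions of order type at least $\eta_n$, all above $\gamma$, on which one $f\in F_{M\cap\omega_2}$ vanishes. Their union is a condition. It follows that $Y$ is cofinal in $\omega_2^V$ and has order type $\omega_1$.

Let $d$ be the density of Namba forcing and $\mathbb B$ its Boolean completion. We show that the lottery sum of $d$ copies of $\mathbb P$ is subcomplete. Its density is at least $d$, so it suffices to obtain the hull condition with $d$. Let $j:\bar N\to N$ and $\bar G$ be given. By adding to the parameter $a$ the index of the copy chosen by $\bar G$, we may regard $\bar G$ as generic for $\bar{\mathbb P}$. Let $\bar Y=\bigcup\bar G$ and $\bar\omega_2=\omega_2^{\bar N}$.

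Apply the subcompleteness of Namba forcing to $j$ and any Namba generic over $\bar N$. We obtain $b^*\in\mathbb B^+$ and a name $\dot k$ such that $b^*$ forces the following: $\dot k:\bar N\to N$ is elementary, it agrees with $j$ on the given parameters, it satisfies the hull condition with $d$, and $\dot k[\bar\omega_2]$ is cofinal in $\omega_2^V$.

A \emph{state} is a pair $(b,\eta)$, with $0<b\le b^*$ and $\eta<\bar\omega_2$, such that $b$ decides $\dot k(\bar Y\cap\eta)$ and does not force any bound below $\omega_2^V$ on $\dot k(\eta)$. Since $\bar Y\cap\eta\in\bar{\mathbb P}$, the decided value $p(b,\eta)$ belongs to $\mathbb P$.

There is a state below every nonzero $b\le b^*$. Take $M_1\prec H(\chi)$ of size $\aleph_1$, closed under countable sequences and containing all these objects, and let $\mu=M_1\cap\omega_2$. Choose $b_1\le b$ deciding the least $\eta$ with $\dot k(\eta)\ge\mu$, and deciding $\dot k(\bar Y\cap\eta)=p$. Since $\bar Y\cap\eta$ is countable in $\bar N$, $p$ is its pointwise image. So $p$ is a countable subset of $\mu$, and $p\in M_1$. Hence $b'=b\wedge\|\dot k(\bar Y\cap\eta)=p\|$ belongs to $M_1$. If $b'$ forced a bound on $\dot k(\eta)$, it would force one below $\mu$, contradicting $b_1\le b'$. So $(b',\eta)$ is a state.

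Enumerate $\bar N$ as $\{a_n:n<\omega\}$ and fix a state $(b_0,\eta_0)$. Take a countable $M\prec H(\chi)$ containing all these objects, and $f\in F_{M\cap\omega_2}$ vanishing on $p(b_0,\eta_0)$. We choose states $(b_n,\eta_n)\in M$ such that $f$ vanishes on $p_n=p(b_n,\eta_n)$ and:
\begin{itemize}
\item $b_{n+1}\le b_n$ and $\eta_{n+1}>\eta_n$,
\item $b_{n+1}$ decides $\dot k(a_n)$,
\item $b_{n+1}$ decides a formula, an $m$, and finitely many ordinals below $d$ such that the formula defines $j(a_n)$ in $N$ from $\dot k(a_m)$ and these ordinals.
\end{itemize}
Given $(b_n,\eta_n)$ and $\gamma<\omega_2$, strengthen $b_n$ to make these decisions and to decide $\dot k(\eta_n)$ with a value above $\gamma$. Any state $(b,\eta)$ below the resulting condition has $\eta>\eta_n$ and $p(b,\eta)\setminus p_n\subseteq[\gamma,\omega_2)$. Applying $(\dagger)$ to the sets $p(b,\eta)\setminus p_n$ that arise in this way gives the next state.

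Let $j'(a_n)$ be the value of $\dot k(a_n)$ decided by $b_{n+1}$. Each finite part of $j'$ is forced by some $b_n$ to be part of $\dot k$. So $j'$ is elementary, agrees with $j$ on the parameters, and has range within $\Hull^N(d\cup\ran j)$. The third item gives the reverse inclusion of hulls. The $\eta_n$ are cofinal in $\bar\omega_2$, because $\eta_n>\eta$ as soon as $b_n$ decides $\dot k(\eta)$. Finally, $f$ vanishes on $p=\bigcup_np_n$, so $p\in\mathbb P$. This condition end-extends every $p_n=j'(\bar Y\cap\eta_n)$, and therefore forces $j'[\bar G]\subseteq\dot G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\omega_2$ is not Mahlo in $\mathsf L$, then $\square_{\omega_1}$ holds \cite{Jen72}. So, by Theorem~\ref{thm:B}, statement (2) implies that $\omega_2$ is Mahlo in $\mathsf L$.

Conversely, work in $\mathsf L$ with a Mahlo cardinal $\kappa$. Fix a diamond sequence on the inaccessibles below $\kappa$ that guesses subsets of $V_\kappa$. Define a revised countable support iteration $\langle\mathbb P_\alpha:\alpha\le\kappa\rangle$ with iterands of size ${<}\kappa$. If $\alpha$ is inaccessible and the guess at $\alpha$ is a $\mathbb P_\alpha$-name for a forest as in Lemma~\ref{lem:kill}, step $\alpha$ begins with the forcing given by that lemma. Every step ends with a countably closed collapse of $\max(|\mathbb P_\alpha|,\omega_2)$ to $\omega_1$. By Fact~\ref{fact:jensen}, no reals are added and $\diamondsuit$ holds in the extension $\mathsf L[G]$. As usual, if $\alpha\le\kappa$ is inaccessible and $\mathbb P_\beta\in V_\alpha$ for all $\beta<\alpha$, then $\mathbb P_\alpha$ is $\alpha$-cc, may be regarded as a subset of $V_\alpha$, and forces $\alpha=\omega_2$ and $H(\omega_2)=V_\alpha[G_\alpha]$.

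Suppose that there is a coherent Suslin $(\omega_1,\omega_2)$-forest $F$ in $\mathsf L[G]$. By Lemma~\ref{lem:reduce}, we may assume that it is closed under finite modifications. These properties are first order over $(H(\omega_2),\in,F)$. Fix a name $\dot F\subseteq V_\kappa$ and a condition in $G$ forcing them; by mixing with a ground model choice below that condition, or by letting the iteration act whenever the guessed name is interpreted as such a forest, we may use $\dot F$ as the object to be guessed. Choose an inaccessible $\alpha$ at which $\dot F$ is guessed and such that $(V_\alpha,\in,\mathbb P_\alpha,\dot F\cap V_\alpha)\prec(V_\kappa,\in,\mathbb P_\kappa,\dot F)$. Then $F\cap V_\alpha[G_\alpha]$ is a forest as in Lemma~\ref{lem:kill} in $\mathsf L[G_\alpha]$, and step $\alpha$ adds a set $Y$ for it. The function $0_Y$ violates Definition~\ref{def:forest}(2) for $F$, a contradiction.
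\end{proof}

\section{Morasses and $\omega$-coherent forests}\label{sec:L}

A simplified $(\kappa,1)$-morass \cite{Vel84a} consists of ordinals $\theta_\alpha$, for $\alpha\le\kappa$, and sets $\mathcal F_{\alpha\beta}$ of increasing maps $\theta_\alpha\to\theta_\beta$, for $\alpha<\beta\le\kappa$. We use the following properties; the last is \cite[Lemma 3.2]{Vel84a}.
\begin{enumerate}[label=(M\arabic*)]
\item $\theta_\kappa=\kappa^+$. For $\alpha<\beta<\kappa$, both $\theta_\beta$ and $|\mathcal F_{\alpha\beta}|$ are below $\kappa$. For $\alpha<\beta<\gamma$, $\mathcal F_{\alpha\gamma}=\{f\circ g:f\in\mathcal F_{\beta\gamma},\ g\in\mathcal F_{\alpha\beta}\}$.
\item $\mathcal F_{\alpha,\alpha+1}$ has at most two members, and their inverses agree on the intersection of their ranges.
\item For limit $\alpha\le\kappa$, any two morass maps into $\theta_\alpha$ factor through a common one, and the ranges of these maps cover $\theta_\alpha$.
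\item If $f,f'\in\mathcal F_{\alpha\beta}$ and $f(\tau)=f'(\tau')$, then $\tau=\tau'$ and $f\rest\tau=f'\rest\tau$.
\end{enumerate}
The morass has \emph{linear limits} \cite{Vel84b} if each limit $\alpha<\kappa$ carries a club $C_\alpha\subseteq\alpha$ and maps $e^\alpha_\beta\in\mathcal F_{\beta\alpha}$, for $\beta\in C_\alpha$, such that:
\begin{enumerate}[label=(L\arabic*)]
\item for $\beta<\beta'$ in $C_\alpha$, $e^\alpha_\beta=e^\alpha_{\beta'}\circ e^\alpha_{\beta\beta'}$ for a (unique) map $e^\alpha_{\beta\beta'}\in\mathcal F_{\beta\beta'}$,
\item every morass map into $\theta_\alpha$ factors through some $e^\alpha_\beta$,
\item if $\bar\alpha\in\acc(C_\alpha)$, then $C_{\bar\alpha}=C_\alpha\cap\bar\alpha$ and $e^{\bar\alpha}_\beta=e^\alpha_{\beta\bar\alpha}$ for $\beta\in C_{\bar\alpha}$.
\end{enumerate}

\begin{fact}\label{fact:L}
Assume $\mathsf{V=L}$, and let $\kappa\ge\omega_2$ be regular and not weakly compact.
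\begin{enumerate}[label={\upshape(\arabic*)}]
\item There is a simplified $(\kappa,1)$-morass with linear limits.
\item There are clubs $D_\alpha\subseteq\alpha$ and sets $X_\alpha\subseteq\alpha$, for limit $\alpha<\kappa$, such that $D_{\bar\alpha}=D_\alpha\cap\bar\alpha$ and $X_{\bar\alpha}=X_\alpha\cap\bar\alpha$ whenever $\bar\alpha\in\acc(D_\alpha)$. Moreover, for every $X\subseteq\kappa$, club $Z\subseteq\kappa$ and regular uncountable $\mu<\kappa$, some $\alpha$ of cofinality $\mu$ satisfies $X_\alpha=X\cap\alpha$ and $\acc(D_\alpha)\subseteq Z$.
\end{enumerate}
\end{fact}

Part (1) is due to Donder \cite{Don85}. Part (2) is square with built-in diamond. For $\kappa=\lambda^+$ it is Gray's principle (see \cite{ASS87,BR17}), which gives a guess with $\otp(D_\alpha)=\lambda$; for $\mu<\lambda$, pass to the $\mu$-th element of $D_\alpha$. For inaccessible $\kappa$ it comes from \cite[\S2]{ASS87}, in the form recorded in \cite{BR19}. Sealing along a square sequence, as we do below, is the method used for coherent Suslin trees in \cite{Vel86,BR17}.

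\begin{theorem}\label{thm:morass}
Let $\kappa\ge\omega_2$ be regular with $\kappa^{<\kappa}=\kappa$, and assume statements {\upshape(1)} and {\upshape(2)} of Fact~\ref{fact:L}. Then there is an $\omega$-coherent Suslin $(\kappa,\kappa^+)$-forest closed under finite modifications.
\end{theorem}
\begin{proof}
Enumerate $H(\kappa)$ as $\langle u_\xi:\xi<\kappa\rangle$, and let $\langle\cdot,\cdot\rangle$ be G\"odel pairing. For limit $\alpha$, let $K_\alpha=C_\alpha\cap\acc(D_\alpha)$. This set is closed in $\alpha$, and it is cofinal if $\cf(\alpha)>\omega$. If $\bar\alpha<\alpha$ is a limit point of $K_\alpha$, then $K_{\bar\alpha}=K_\alpha\cap\bar\alpha$ and $X_{\bar\alpha}=X_\alpha\cap\bar\alpha$.

We define functions $h_\alpha:\theta_\alpha\to2$, for $\alpha<\kappa$, such that
\begin{equation}\label{eq:h}
h_\alpha\circ f=^*h_\beta\quad\text{for all }f\in\mathcal F_{\beta\alpha}.
\end{equation}
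Let $h_0$ be arbitrary. By (M2), we can choose $h_{\alpha+1}$ with $h_{\alpha+1}\circ f=h_\alpha$ for all $f\in\mathcal F_{\alpha,\alpha+1}$.

Let $\alpha$ be a limit with $K_\alpha$ cofinal. We define $g_\beta:\theta_\beta\to2$ for $\beta\in K_\alpha$ such that $g_\beta=^*h_\beta$ and $g_{\beta'}\circ e^\alpha_{\beta\beta'}=g_\beta$ for $\beta<\beta'$. At the least point and at the limit points of $K_\alpha$, let $g_\beta=h_\beta$. Suppose that $\beta<\beta'<\beta''$ are consecutive in $K_\alpha$, and let $e=e^\alpha_{\beta\beta'}$. Call $g:\theta_{\beta'}\to2$ \emph{legal} if $g=^*h_{\beta'}$ and $g\circ e=g_\beta$. Legal functions exist by \eqref{eq:h}. If there is a unique $\xi$ with $\langle\beta',\xi\rangle\in X_\alpha\cap\beta''$, and $u_\xi$ is a function whose value at $(\beta,e,g_\beta)$ is legal, let $g_{\beta'}$ be that value. Otherwise take the first legal function in the enumeration. Finally, let $h_\alpha$ be the function with $h_\alpha\circ e^\alpha_\beta=g_\beta$ for all $\beta\in K_\alpha$.

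At a limit point $\bar\alpha$ of $K_\alpha$, the recursion below $\bar\alpha$ coincides with the one that defined $h_{\bar\alpha}$, by (L3). So the choice $g_{\bar\alpha}=h_{\bar\alpha}$ is compatible with the earlier ones. By (M3), (L1) and (L2), $h_\alpha$ is total and satisfies \eqref{eq:h}. If $K_\alpha$ is bounded, then $\cf(\alpha)=\omega$, and we do the same along a cofinal $\omega$-sequence in $C_\alpha$, using arbitrary legal functions.

By \eqref{eq:h} and (M3), the functions $h_\alpha\circ f^{-1}$, for $f\in\mathcal F_{\alpha\kappa}$, are pairwise $=^*$.

Fix $\zeta<\kappa^+$. There is $\beta_0<\kappa$ such that, for each $\beta\in[\beta_0,\kappa)$, some $f\in\mathcal F_{\beta\kappa}$ sends some $\zeta_\beta$ to $\zeta$. By (M4), $\zeta_\beta$ and $j_\beta=f\rest\zeta_\beta$ do not depend on $f$. The sets $x_\beta=\ran(j_\beta)$ increase and have union $\zeta$. For limit $\alpha>\beta_0$, we have $e^\alpha_\beta(\zeta_\beta)=\zeta_\alpha$ for all large $\beta\in C_\alpha$, by (M3), (L2) and (M4). In particular, $x_\alpha=\bigcup_{\beta<\alpha}x_\beta$.

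Since $\zeta$ is arbitrary, the domains of the functions $h_\alpha\circ f^{-1}$ are cofinal in $[\kappa^+]^{<\kappa}$. So their restrictions generate a forest $F$, whose levels have size ${<}\kappa$. For $g:\theta_\beta\to2$ with $g=^*h_\beta$, write $[g]=g\circ j_\beta^{-1}\in F_{x_\beta}$.

\begin{claim}\label{cl:strategy}
Let $\Sigma:F\rest\zeta\to F\rest\zeta$ satisfy $\Sigma(t)\supseteq t$ for all $t$. Let $\beta_1<\kappa$, and let $\mu<\kappa$ be regular and uncountable. There are $\alpha$ of cofinality $\mu$, a club $K\subseteq\alpha\setminus\beta_1$ and $t\in F_{x_\alpha}$ such that $\Sigma(t\rest x_\beta)\subseteq t\rest x_{\beta'}$ for all $\beta<\beta'$ in $K$.
\end{claim}
\begin{proof}
Let $Z$ be a club of ordinals $\beta'>\max(\beta_0,\beta_1)$ such that $\dom(\Sigma(u))\subseteq x_{\beta'}$ whenever $\beta_0\le\beta<\beta'$ and $u\in F_{x_\beta}$. Let $\beta'\in Z$. Consider the triples $(\beta,e,g)$ with $\beta_0\le\beta<\beta'$, $e\in\mathcal F_{\beta\beta'}$, $e(\zeta_\beta)=\zeta_{\beta'}$, and $g:\theta_\beta\to2$ satisfying $g=^*h_\beta$. For each of them there is $g'=^*h_{\beta'}$ with $g'\circ e=g$ and $[g']\supseteq\Sigma([g])$. The two demands are consistent because $\ran(e)\cap\zeta_{\beta'}=e[\zeta_\beta]$ and $j_{\beta'}\circ e=j_\beta$ on $\zeta_\beta$. Let $u_{\xi(\beta')}\in H(\kappa)$ be a function choosing such a $g'$ for each triple.

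Apply Fact~\ref{fact:L}(2) to $X=\{\langle\beta',\xi(\beta')\rangle:\beta'\in Z\}$ and to a subclub of $Z$ whose points are closed under $\beta'\mapsto\langle\beta',\xi(\beta')\rangle$. Let $\alpha$ be the resulting ordinal. Let $t=[h_\alpha]$, and let $K$ be a tail of $K_\alpha$ on which $e^\alpha_\beta(\zeta_\beta)=\zeta_\alpha$. Then $t\rest x_\beta=[g_\beta]$ for $\beta\in K$, and the recursion follows $u_{\xi(\beta')}$ at every successor point $\beta'$ of $K$.
\end{proof}

\begin{claim}\label{cl:distr}
The intersection of fewer than $\kappa$ dense open subsets of $F\rest\zeta$ is dense.
\end{claim}
\begin{proof}
It suffices to treat families $\langle U_i:i<\mu\rangle$ with $\mu<\kappa$ regular and uncountable, since singular $\mu$ then follow by induction. Fix $p\in F\rest\zeta$. If $\dom(t)\supseteq\dom(p)$, let $t*p$ be the finite modification of $t$ obtained by overwriting it with $p$. If there is a least $i$ with $t*p\notin U_i$, choose $\Sigma(t)\supseteq t$ with $\Sigma(t)*p\in U_i$. In all other cases let $\Sigma(t)=t$. Apply Claim~\ref{cl:strategy} with $x_{\beta_1}\supseteq\dom(p)$. By induction on $i<\mu$, if $\beta$ is the $i$-th element of $K$, then $(t\rest x_\beta)*p\in U_l$ for all $l<i$. So $t*p$ extends $p$ and lies in every $U_i$.
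\end{proof}

Now let $D$ be dense open in $F\rest\zeta$. For finite $\sigma\subseteq\zeta$, the set of $u$ with $\sigma\subseteq\dom(u)$ and $u+\sigma\in D$ is dense open. By Claim~\ref{cl:distr}, we can choose $\Sigma(t)\supseteq t$ such that $\Sigma(t)+\sigma\in D$ for all finite $\sigma\subseteq\dom(t)$. Let $\alpha$, $K$ and $t$ be given by Claim~\ref{cl:strategy}. Every finite $\sigma\subseteq x_\alpha$ lies in $x_\beta$ for some $\beta\in K$, so $t+\sigma\in D$. Thus $F_{x_\alpha}$ is a predense subset of $D$ of size ${<}\kappa$. By Lemma~\ref{lem:basic}(3), $F$ is Suslin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Clearly (3) implies (2). If $F$ is as in (2), then $\bigcup_{\alpha<\kappa}F_\alpha$ is a $\kappa$-Aronszajn tree, so (1) holds. Finally, (1) implies (3) by Theorem~\ref{thm:B} if $\kappa=\omega_1$, and by Fact~\ref{fact:L} and Theorem~\ref{thm:morass} otherwise.
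\end{proof}

\section{Questions}\label{sec:questions}

We have removed the square hypothesis only at $\omega_1$. For uncountable $\kappa$, a coherent forest leaves no freedom at limit stages of cofinality ${<}\kappa$, and the induction in Claim~\ref{cl:ccc} does not pass these stages.

\begin{question}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Does $\diamondsuit(E^{\kappa^+}_\kappa)$ imply that there is a Suslin $(\kappa^+,\kappa^{++})$-forest?
\end{question}

Notaro \cite{Not26} expects that Laver's hypotheses do not yield coherence. Theorem~\ref{thm:C} confirms this for $\diamondsuit$ alone, but our iteration makes no attempt to obtain $W$.

\begin{question}
Is $\diamondsuit+W_{\omega_1}(\omega_2)$ consistent with the nonexistence of a coherent Suslin $(\omega_1,\omega_2)$-forest?
\end{question}

Under $2^{\omega_1}=\omega_2$, Theorem~\ref{thm:A} attains Solovay's bound. Our recursion uses that proper initial segments of $\omega_2$ have size at most $\aleph_1$.

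\begin{question}
Does $\diamondsuit$ imply that there is a Suslin $(\omega_1,2^{\omega_1})$-forest?
\end{question}

\end{document}
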